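\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ra}{\rightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\Coh}{\mathcal Coh}
\newcommand{\Hess}{\mathcal Hess}
\newcommand{\nreg}{n\text{-}\mathrm{reg}}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}

\title{Harder--Narasimhan strata of sheaves as Hesselink strata of Quot schemes}
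\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoskins' theorem that, on the stack of coherent sheaves on a projective scheme, the limit of the Hesselink stratifications of the Quot schemes is the stratification by Harder--Narasimhan types. The proof rests on a single estimate for sections of semistable sheaves, obtained from the Grauert--M\"ulich theorem by induction on hyperplane sections. It also shows that each Harder--Narasimhan stratum is an entire Hesselink stratum of every sufficiently large Quot scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\cO_X(1))$ be a projective scheme with a very ample line bundle, and let $\Coh_P(X)$ be the stack of coherent sheaves on $X$ with Hilbert polynomial $P\neq0$. The instability of such a sheaf can be measured in two ways:
\begin{enumerate}
\item by its Harder--Narasimhan (HN) filtration;
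\item by presenting it as a point of a Quot scheme and finding the one-parameter subgroup (1-PS) that destabilises this point most, in the sense of geometric invariant theory (GIT).
\end{enumerate}
The main theorem of Hoskins \cite{hoskins} says that these give the same stratification of $\Coh_P(X)$ in the limit over all Quot schemes. In this article, we give a simpler proof of that theorem, which also shows that each stratum reaches its limit.

\subsection{Harder--Narasimhan stratifications}

Every sheaf, pure or not, has a canonical filtration with semistable factors \cite{rudakov}. The Hilbert polynomials of the factors form its HN type $\tau=(P_1,\dots,P_s)$. We write $\Coh^\tau_P(X)$ for the locus of sheaves of type $\tau$, which is empty for a tuple that is not the type of any sheaf.

\subsection{Hesselink stratifications}

The group $\SL_{P(n)}$ acts on
\[ \quot_n:=\quot(k^{P(n)}\otimes\cO_X(-n),P), \]
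with an ample linearisation $L_{n,m}$ for each $m\gg n$. Kempf \cite{kempf} attaches to each point an optimal weighted flag in $k^{P(n)}$, and the weights index the Hesselink strata \cite{hesselink}. The flag also generates a filtration of the quotient sheaf. Fix $m=m_n\gg n$ for every $n$, and let $\cS^n_\tau\subset\Coh_P(X)$ be the locus of $n$-regular sheaves for which the factors of this filtration have Hilbert polynomials $\tau$. Hoskins defines the infinite Hesselink stratum $\Hess_\tau$ by intersecting the $\cS^n_\tau$ over all large $n$.

\subsection{Comparison results}

We prove the following (cf.\ Theorem \ref{thm quot} and Corollary \ref{cor stack}).

\begin{thm}\label{thm main}
For every tuple $\tau$, we have $\cS^n_\tau=\Coh^\tau_P(X)$ for $n\gg0$. In particular, the infinite Hesselink stratification of $\Coh_P(X)$ is the stratification by HN types.
\end{thm}

The second statement is \cite{hoskins} Corollary 5.29. For pure sheaves, Hoskins and Kirwan \cite{hk} had shown that a HN stratum is contained in a Hesselink stratum when $m\gg n\gg0$. Independently, G\'omez, Sols and Zamora \cite{gsz} identified the Kempf and HN filtrations of a torsion-free sheaf on a smooth variety, for Gieseker's linearisation. Hoskins extended the containment to all HN types and then passed to the limit. The later accounts \cite{bhk,jackson} refer to her proof.

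That proof computes the limit sets of the Hesselink strata by the theory of Kirwan and Ness. It then applies two theorems of Simpson \cite{simpson}: the boundedness of semistable sheaves, and the comparison of Gieseker and GIT semistability, which depends on the Le Potier--Simpson estimate. This gives an inclusion of strata, and Shatz's theorem is used to remove the surplus points in the limit.

We use none of these results. Apart from the facts needed to define the two stratifications and standard facts on coherent sheaves, our only input is the classical Grauert--M\"ulich theorem for lines in projective space, which is also an ingredient of Simpson's theorems. The main observation is that the induction of Mumford \cite{mumford} and Kleiman \cite{kleiman} for bounding regularity still works when the Hilbert polynomial is only bounded above. It then bounds the sections of \emph{all} semistable sheaves of bounded multiplicity whose reduced Hilbert polynomial is at most a given one (Proposition \ref{prop estimate}). Applied to subsheaves, this bound gives one inclusion in Theorem \ref{thm main}. Applied to quotients, it gives the other.

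\subsection*{Notation and conventions}

As in \cite{hoskins}, the field $k$ is algebraically closed of characteristic zero, schemes are of finite type over $k$, sheaves are coherent, and strata are locally closed subsets. Non-reduced structures are treated in Remark \ref{rmk scheme}.

For $f,g\in\QQ[t]$, we write $f\leq g$ if $f(t)\leq g(t)$ for $t\gg0$, and we put $\Delta f(t):=f(t)-f(t-1)$. If $f\leq g$, then $\Delta f\leq\Delta g$, with equality exactly when $g-f$ is constant. A non-zero sheaf $\cE$ of dimension $d$ has Hilbert polynomial $P(\cE)=r(\cE)t^d/d!+\cdots$. The positive integer $r(\cE)$ is its multiplicity, and $p(\cE):=P(\cE)/r(\cE)$ is its reduced Hilbert polynomial.

\section{Sections of semistable sheaves}

\subsection{Preliminaries}

A sheaf $\cE$ is $n$-regular if $H^i(\cE(n-i))=0$ for all $i>0$. In that case, $\cE$ is $(n+1)$-regular, $\cE(n)$ is globally generated with $h^0(\cE(n))=P(\cE,n)$, and multiplication by linear forms on $H^0(\cE(n))$ generates $H^0(\cE(n+1))$ (\cite{hl} Lemma 1.7.2). Extensions of $n$-regular sheaves are $n$-regular.

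\begin{defn}
A non-zero sheaf $\cE$ is semistable if it is pure and $p(\cF)\leq p(\cE)$ for all $0\neq\cF\subset\cE$. We write $P(\cE)\succ P(\cF)$ if $\dim\cE<\dim\cF$, or if the dimensions agree and $p(\cE)>p(\cF)$. The HN filtration of $\cE$ is the unique filtration $0=\cE^{(0)}\subset\dots\subset\cE^{(s)}=\cE$ whose factors $\cE^i:=\cE^{(i)}/\cE^{(i-1)}$ are semistable and satisfy $P(\cE^1)\succ\dots\succ P(\cE^s)$ (cf.\ \cite{rudakov}).
\end{defn}

For fixed non-zero Hilbert polynomials $A$ and $B$, comparing leading terms shows that, for all large $n$,
\begin{equation}\label{eq order}
A\succ B\iff A/A(n)<B/B(n)\quad\text{in }\QQ[t].
\end{equation}
Thus $\succ$ is the order used in \cite{hoskins}. For $\cE$ of dimension $d$, the definition has two immediate consequences.
\begin{enumerate}
\item[(H1)] If $\cE$ is semistable, then every HN factor $\cG$ of a subsheaf of $\cE$ has dimension $d$, with $r(\cG)\leq r(\cE)$ and $p(\cG)\leq p(\cE)$.
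\item[(H2)] The last HN factor $\cG$ of $\cE$ has dimension $d$, with $r(\cG)\leq r(\cE)$ and $p(\cG)\leq p(\cE)$. Moreover, $p(\cG)=p(\cE)$ only if $\cE=\cG$.
\end{enumerate}

A torsion-free sheaf $\cF\neq0$ on $\PP^d$, where $d\geq1$, is locally free along a general line and splits there as a sum of line bundles. Its slope $\mu(\cF)$ is the average of their degrees, so that
\begin{equation}\label{eq slope}
\Delta^{d-1}p(\cF)=t+1+\mu(\cF).
\end{equation}

\begin{thm}[Grauert--M\"ulich; see \cite{maruyama} or \cite{hl} Theorem 3.1.2]\label{thm gm}
If a slope semistable torsion-free sheaf on $\PP^d$ restricts to $\bigoplus_j\cO(a_j)$ on a general line, with $a_1\geq a_2\geq\cdots$, then $a_j-a_{j+1}\leq1$ for all $j$.
\end{thm}

\subsection{Sheaves on projective space}

Fix integers $r$ and $c$. For $d\geq1$, let $\cC_d$ be the class of torsion-free sheaves of rank at most $r$ on $\PP^d$ whose summands on a general line all have degree at most $c$. Let $\cC_0$ consist of the vector spaces of dimension at most $r$.

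\begin{lemma}\label{lem induction}
For every $d$ and $f\in\QQ[t]$, there is an $N$ such that, for all $\cF\in\cC_d$ and $n\geq N$:
\begin{enumerate}
\item[i)] if $P(\cF)<f$, then $h^0(\cF(n))<f(n)$;
\item[ii)] if $P(\cF)=f$, then $\cF$ is $n$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\geq1$, the restriction $\cF_H$ of $\cF\in\cC_d$ to a general hyperplane is torsion-free (\cite{hl} Corollary 1.1.14), and so lies in $\cC_{d-1}$. The sequence $0\ra\cF(-1)\ra\cF\ra\cF_H\ra0$ gives $P(\cF_H)=\Delta P(\cF)$ and
\begin{equation}\label{eq restrict}
h^0(\cF(n))-h^0(\cF(n-1))\leq h^0(\cF_H(n)),
\end{equation}
with equality exactly when $\rho_n:H^0(\cF(n))\ra H^0(\cF_H(n))$ is onto. For $n<-c$, a section of $\cF(n)$ vanishes on general lines and is therefore zero. Summing \eqref{eq restrict} and inducting on $d$, we see that $h^0(\cF(n))$ is bounded on $\cC_d$ for each fixed $n$.

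We now prove the lemma by induction on $d$. For $d=0$, regularity is automatic and $P(\cF)=h^0(\cF(n))$ is one of finitely many constants. Let $d\geq1$, and let $N'$ be the number provided for $\cC_{d-1}$ and $\Delta f$. Take $\cF\in\cC_d$ with $P(\cF)\leq f$, and put $\delta(n):=h^0(\cF(n))-f(n)$.

\smallskip
\noindent\emph{Claim. For $n\geq N'$ we have $\delta(n)\leq\delta(n-1)$. If equality holds, then $\cF$ is $n$-regular and $P(\cF)-f$ is constant.}
\smallskip

Suppose that $\delta(n)\geq\delta(n-1)$. Then \eqref{eq restrict} gives $h^0(\cF_H(n))\geq\Delta f(n)$. As $P(\cF_H)\leq\Delta f$, the inductive hypothesis shows that $P(\cF_H)=\Delta f$ and that $\cF_H$ is $n$-regular. Hence $P(\cF)-f$ is constant and $h^0(\cF_H(n))=\Delta f(n)$. It follows that $\delta(n)=\delta(n-1)$ and that $\rho_n$ is onto. Multiplying by linear forms, we find that $\rho_j$ is onto for all $j\geq n$. Therefore
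\[ H^i(\cF(j))\ra H^i(\cF(j+1))\quad\text{is injective for }i\geq1\text{ and }j\geq n-i. \]
For $i=1$ this is because $\rho_{j+1}$ is onto, and for $i\geq2$ it is because $H^{i-1}(\cF_H(j+1))=0$. By Serre vanishing, $\cF$ is $n$-regular, which proves the claim.

Choose positive integers $B$ and $D$, independent of $\cF$, with $\delta(N'-1)\leq B$ and $Df\in\ZZ[t]$. Let $n\geq N:=N'+BD$. Each strict decrease of $\delta$ is by at least $1/D$. So either $\delta(n)<0$, or equality occurs in the claim at some step between $N'$ and $n$. In the second case, $\cF$ is $n$-regular and $\delta(n)$ equals the constant $P(\cF)-f$. This proves i). If $P(\cF)=f$, then $\delta$ is non-increasing from $N'$ on and is eventually zero. So $\delta(n)\geq0$ and the second case holds, which proves ii).
\end{proof}

\subsection{The estimate for semistable sheaves}

We pass from $X$ to $\PP^d$ by a finite projection, following Simpson and Le Potier (cf.\ \cite{simpson} $\S$1 and \cite{hl} $\S$3.3).

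\begin{prop}\label{prop estimate}
Let $P=rp$ be a non-zero Hilbert polynomial of degree $d$ and multiplicity $r$. There is an $N(P)$ such that the following holds for $n\geq N(P)$. If $\cG$ is a semistable sheaf on $X$ of dimension $d$ with $r(\cG)\leq r$ and $p(\cG)\leq p$, then
\[ h^0(\cG(n))\leq r(\cG)\,p(n). \]
Equality holds if and only if $p(\cG)=p$, and in that case $\cG$ is $n$-regular.
\end{prop}

\begin{proof}
The case $d=0$ is trivial, so let $d\geq1$. Embed $X$ in $\PP^e$ by $\cO_X(1)$, and choose coordinates such that $x_0,\dots,x_d$ have no common zero on the scheme-theoretic support $Z$ of $\cG$. They define a finite map $\pi:Z\ra\PP^d$, and all twists of $\cF:=\pi_*\cG$ have the same cohomology as those of $\cG$. A subsheaf $\cF'\subset\cF$ comes from a subsheaf of $\cG$ exactly when $x_j\cF'\subset\cF'(1)$ for $j=0,\dots,e$. The torsion subsheaf has this property, so $\cF$ is torsion-free by purity. Its rank is $r(\cG)$.

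Let $\cF^{(\bullet)}$ be the slope HN filtration of $\cF$, whose factors have slopes $\mu_1>\mu_2>\cdots$. If $\mu_i>\mu_{i+1}+1$, then $\Hom(\cF^{(i)},(\cF/\cF^{(i)})(1))=0$. In that case $\cF^{(i)}$ comes from a subsheaf of $\cG$, which is destabilising by \eqref{eq slope}. Hence consecutive slopes differ by at most $1$, and $\mu_1\leq\mu(\cF)+r$. By Theorem \ref{thm gm}, applied to each factor, the summands of $\cF$ on a general line have degree at most $\mu(\cF)+2r$.

Since $p(\cF)\leq p$, equation \eqref{eq slope} bounds $\mu(\cF)$ from above in terms of $p$. Thus $\cF\in\cC_d$ for a value of $c$ depending only on $P$. Now apply Lemma \ref{lem induction} to $f=p,2p,\dots,rp$.
\end{proof}

We always take $N(P)$ so large that $P(n)>0$ for $n\geq N(P)$.

\subsection{Balanced quotients}

Given a quotient $W\otimes\cO_X(-n)\onto\cE$ and a subspace $U\subset W$, let $\cE_U\subset\cE$ be the image of $U\otimes\cO_X(-n)$.

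\begin{defn}
The quotient is balanced if $\dim W\cdot P(\cE_U)\geq\dim U\cdot P(\cE)$ for all $U\subset W$.
\end{defn}

This is the familiar numerical form of GIT semistability for $m\gg n$, and part i) below follows the usual pattern (cf.\ \cite{hl} $\S$4.4). In part ii), no purity assumption is made.

\begin{prop}\label{prop balanced}
Let $\cE$ have Hilbert polynomial $P=rp\neq0$, and let $n\geq N(P)$.
\begin{enumerate}
\item[i)] If $\cE$ is semistable, then it is $n$-regular and $H^0(\cE(n))\otimes\cO_X(-n)\onto\cE$ is balanced.
\item[ii)] If $W\otimes\cO_X(-n)\onto\cE$ is balanced, then $\dim W\leq P(n)$. If equality holds, then $\cE$ is semistable and $W\ra H^0(\cE(n))$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
i) Regularity is part of Proposition \ref{prop estimate}. For $0\neq U\subset H^0(\cE(n))$, we must show that $p(n)P(\cE_U)\geq\dim U\cdot p$. By (H1), Proposition \ref{prop estimate} applies to the HN factors $\cG_j$ of $\cE_U$, so
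\[ \dim U\leq h^0(\cE_U(n))\leq\sum_jh^0(\cG_j(n))\leq r(\cE_U)\,p(n). \]
If $\dim U<r(\cE_U)p(n)$, we conclude by comparing leading coefficients. Otherwise $p(\cG_j)=p$ for all $j$. Then $P(\cE_U)=r(\cE_U)p$, and the required inequality is an equality.

ii) Let $\cG$ be the last HN factor of $\cE$, and let $U$ be the kernel of $W\ra H^0(\cG(n))$. Then $P(\cE_U)\leq P-P(\cG)$. As the quotient is balanced, $\dim W\cdot P(\cG)\leq\dim(W/U)\cdot P$. Taking leading coefficients, and then using (H2) and Proposition \ref{prop estimate}, we obtain
\[ \frac{r(\cG)}{r}\dim W\leq\dim(W/U)\leq h^0(\cG(n))\leq r(\cG)\,p(n). \]
Hence $\dim W\leq P(n)$. If $\dim W=P(n)$, all three inequalities are equalities. The third gives $p(\cG)=p$, so $\cE=\cG$ by (H2). The first two then say that $W\ra H^0(\cE(n))$ is bijective.
\end{proof}

\section{Hesselink stratifications of Quot schemes}

In this section, we fix $n$ with $P(n)>0$ and write $V:=k^{P(n)}$.

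\subsection{The linearisation}

For $m\gg n$, Grothendieck's embedding of $\quot_n$ into a Grassmannian gives an ample $\SL(V)$-linearisation $L_{n,m}$, whose fibre at $q:V\otimes\cO_X(-n)\onto\cE$ is $\det H^0(\cE(m))$.

Let $\cP_n$ be the set of polynomials $P(\cE_{U'}/\cE_U)$, for $q\in\quot_n$ and $U\subset U'\subset V$. This set is finite by generic flatness, because the sheaves $\cE/\cE_U$ are the fibres of one coherent sheaf over the product of $\quot_n$ with the union of the Grassmannians of $V$. We can therefore choose $M(n)$ such that, for all $m\geq M(n)$, the embedding is defined and
\begin{equation}\label{eq m}
A\leq B\iff A(m)\leq B(m)
\end{equation}
whenever $A$ and $B$ are sums of at most $P(n)$ members of $\cP_n$, with repetition allowed. This choice does not involve any HN type. From now on, $m\geq M(n)$ and $\kappa:=P(m)/P(n)$.

\subsection{Kempf flags}

For a point $q$ and a flag $0=V^{(0)}\subsetneq\dots\subsetneq V^{(s)}=V$, put
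\[ V^i:=V^{(i)}/V^{(i-1)},\qquad l_i:=\dim V^i,\qquad\cE^{(i)}:=\cE_{V^{(i)}},\qquad\cE^i:=\cE^{(i)}/\cE^{(i-1)}, \]
and let $q^i:V^i\otimes\cO_X(-n)\onto\cE^i$ be the induced quotients.

A rational 1-PS $\lambda$ of $\GL(V)$ is a grading of $V$ by rational weights $a_1>\dots>a_s$. Let $V_{\geq x}$ be the sum of the weight spaces of weight at least $x$. The flag of $\lambda$ is $V^{(i)}:=V_{\geq a_i}$, and its norm is given by $\|\lambda\|^2:=\sum l_ia_i^2$. For $\lambda$ in $\SL(V)$, the limit of $q$ under $\lambda$ is $\bigoplus q^i$, and the Hilbert--Mumford weight is
\[ \mu(q,\lambda)=\sum_ia_iP(\cE^i,m) \]
(\cite{hl} Lemmas 4.4.3 and 4.4.4, with the sign convention of \cite{hoskins}).

The point $q$ is unstable if some weight $\mu(q,\lambda)$ is negative. By \cite{kempf} Theorem 2.2, the function $\mu(q,\lambda)/\|\lambda\|$ then attains its minimum. All minimisers have the same flag and, up to positive scaling, the same weights. Let $\lambda_q$ be a minimiser, scaled so that $\mu(q,\lambda_q)=-\|\lambda_q\|^2$. For semistable $q$, let $\lambda_q$ be trivial.

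\begin{defn}
The Kempf flag of $q$ is the flag of $\lambda_q$. For a conjugacy class $\beta$ of rational 1-PSs, the Hesselink stratum $S_\beta$ is the set of $q$ with $\lambda_q\in\beta$. For a tuple $\tau=(P_1,\dots,P_s)$, we let $S^n_\tau$ be the set of $q$ whose Kempf flag satisfies $(P(\cE^1),P(\cE^2),\dots)=\tau$.
\end{defn}

The sets $S_\beta$ are locally closed \cite{hesselink,kirwan}. The refined strata of \cite{hoskins} Remark 5.8 are the non-empty sets $S_\beta\cap S^n_\tau$.

The next result is a special case of the criterion of Kirwan and Ness \cite{kirwan,ness}; compare \cite{hoskins} Corollary 5.7. We prove it directly by completing a square. Related convexity arguments appear in \cite{gsz,zamora}.

\begin{prop}\label{prop kempf}
A flag is the Kempf flag of $q$ if and only if
\begin{enumerate}
\item[(K1)] every $q^i$ is balanced, and
\item[(K2)] $P(\cE^1)/l_1<\dots<P(\cE^s)/l_s$.
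\end{enumerate}
In this case, the weights of $\lambda_q$ are $w_i:=\kappa-P(\cE^i,m)/l_i$.
\end{prop}

\begin{proof}
Put $\theta(U):=P(\cE_U,m)-\kappa\dim U$, so that $\theta(0)=\theta(V)=0$. For a rational 1-PS $\lambda$ of $\GL(V)$, with weights $a_i$ and its own flag, let
\[ \Phi(\lambda):=\sum_ia_i\big(P(\cE^i,m)-\kappa l_i\big)+\tfrac12\|\lambda\|^2=\int_\RR\theta(V_{\geq x})\,dx+\tfrac12\|\lambda\|^2. \]
Adding a constant to all weights does not change the first term, and the norm is least when the trace is zero. So it suffices to minimise $\Phi$ on $\SL(V)$, where it equals $\mu(q,\lambda)+\frac12\|\lambda\|^2$. On a ray with $\mu(q,\lambda)<0$, the minimum is $-\mu(q,\lambda)^2/(2\|\lambda\|^2)$, attained where $\mu(q,\lambda)=-\|\lambda\|^2$. On any other ray it is attained only at the origin. Thus the minimisers of $\Phi$ are exactly the possible choices of $\lambda_q$.

By \eqref{eq m}, condition (K2) says that $w_1>\dots>w_s$, and (K1) says that
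\begin{equation}\label{eq k1}
P(\cE_U/\cE^{(i-1)},m)\geq(\kappa-w_i)\dim(U/V^{(i-1)})\quad\text{whenever }V^{(i-1)}\subset U\subset V^{(i)}.
\end{equation}

Suppose that the flag is that of $\lambda_q$, with weights $a_1>\dots>a_s$. Write a subspace $U$ as in \eqref{eq k1} in the form $V^{(i-1)}\oplus U'$, with $U'$ in the weight space of $a_i$. Split off $U'$ from this weight space and increase its weight by a small rational $\epsilon>0$. This changes $\Phi$ by
\[ \epsilon\big(P(\cE_U/\cE^{(i-1)},m)-(\kappa-a_i)\dim U'\big)+O(\epsilon^2), \]
so the coefficient of $\epsilon$ is non-negative. For $U=V^{(i)}$ we may also take $\epsilon<0$, so the coefficient vanishes and $a_i=w_i$. This proves (K1), (K2) and the formula for the weights.

Conversely, assume (K1) and (K2), and let $\lambda_0$ have the given flag and the weights $w_i$. Then $\sum l_iw_i=0$ and $\Phi(\lambda_0)=-\frac12\|\lambda_0\|^2$. For any $U\subset V$, let $U^i\subset V^i$ be the image of $U\cap V^{(i)}$. The image of $\cE_U\cap\cE^{(i)}$ in $\cE^i$ contains $(\cE^i)_{U^i}$, so $P(\cE_U)\geq\sum_iP((\cE^i)_{U^i})$. By \eqref{eq m} and \eqref{eq k1},
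\[ \theta(U)\geq-\sum_iw_i\dim U^i. \]
Given any $\lambda$, choose a basis $(e_j)$ of $V$ compatible with the flags of both $\lambda$ and $\lambda_0$. Let $u_j$ and $v_j$ be the weights of the steps at which $e_j$ enters these two flags. For the subspaces $V_{\geq x}$ of $\lambda$, the last inequality reads $\theta(V_{\geq x})\geq-\sum_{j:u_j\geq x}v_j$. Integrating and using $\sum v_j=0$, we get
\[ \Phi(\lambda)\geq-\sum_ju_jv_j+\tfrac12\sum_ju_j^2\geq-\tfrac12\sum_jv_j^2=\Phi(\lambda_0). \]
Hence $\lambda_0$ minimises $\Phi$, and its flag is the Kempf flag.
\end{proof}

\begin{rmk}\label{rmk union}
The class of $\lambda_q$ determines the numbers $l_i$ and $w_i$, and hence the values $P(\cE^i,m)$. By \eqref{eq m}, it determines the polynomials $P(\cE^i)$. So, for $m\geq M(n)$, each $S^n_\tau$ is a union of Hesselink strata.
\end{rmk}

\section{Comparison of the stratifications}

\subsection{The strata in the Quot scheme}

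Let $\tau=(P_1,\dots,P_s)$ be a tuple of non-zero Hilbert polynomials with sum $P$. Let $Q_{n,\tau}\subset\quot_n$ be the set of quotients for which $V\ra H^0(\cE(n))$ is an isomorphism and $\cE$ has HN type $\tau$. As in \cite{hk,hoskins}, let $\beta_{n,m}(\tau)$ be the class of rational 1-PSs with weights
\[ \frac{P(m)}{P(n)}-\frac{P_i(m)}{P_i(n)}\quad\text{of multiplicity }P_i(n),\qquad i=1,\dots,s. \]

\begin{thm}\label{thm quot}
There is an $N_\tau$ such that, for $n\geq N_\tau$ and $m\geq M(n)$, all sheaves of HN type $\tau$ are $n$-regular and $S^n_\tau=Q_{n,\tau}$. If this set is non-empty, then it is the Hesselink stratum $S_{\beta_{n,m}(\tau)}$.
\end{thm}

\begin{proof}
Take $N_\tau\geq\max_iN(P_i)$ such that \eqref{eq order} holds for every pair $(P_i,P_{i+1})$ when $n\geq N_\tau$.

Let $\cE$ have HN type $\tau$. Its HN factors $\cE^i$ are $n$-regular by Proposition \ref{prop balanced} i), and hence so are all steps $\cE^{(i)}$ of its HN filtration. If $q\in Q_{n,\tau}$ presents $\cE$, then the flag $V^{(i)}:=H^0(\cE^{(i)}(n))$ generates this filtration. Moreover, $V^i=H^0(\cE^i(n))$ has dimension $P_i(n)$, and $q^i$ is the evaluation map. Thus (K1) holds by Proposition \ref{prop balanced} i), and (K2) holds by \eqref{eq order}. By Proposition \ref{prop kempf}, we have $q\in S^n_\tau\cap S_{\beta_{n,m}(\tau)}$.

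Conversely, let $q\in S^n_\tau$ and consider its Kempf flag. By (K1) and Proposition \ref{prop balanced} ii), we have $l_i\leq P_i(n)$ for all $i$. Both sides sum to $P(n)$, so $l_i=P_i(n)$ for all $i$. Hence each $\cE^i$ is semistable and $V^i\cong H^0(\cE^i(n))$. By (K2) and \eqref{eq order}, we have $P_1\succ\dots\succ P_s$, so $\cE$ has HN type $\tau$. The map $V\ra H^0(\cE(n))$ is injective, because it is so on each $V^i$, and both spaces have dimension $P(n)$. Thus $q\in Q_{n,\tau}$.

We have shown that $S^n_\tau=Q_{n,\tau}\subset S_{\beta_{n,m}(\tau)}$. The last statement follows from Remark \ref{rmk union}.
\end{proof}

\begin{rmk}
This turns the closed inclusion of \cite{hoskins} Theorem 5.19 into an equality. For $\tau=(P)$, it determines the GIT semistable locus of the whole of $\quot_n$, whereas \cite{simpson} works in the closure of the pure locus and \cite{ack} assumes purity. Since $N_\tau$ depends on $\tau$, the theorem does not assert that the two stratifications agree on any one Quot scheme.
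\end{rmk}

\begin{rmk}\label{rmk scheme}
The equality also respects the natural, possibly non-reduced, scheme structures. For these, a $T$-point of $Q_{n,\tau}$ is a family of quotients in $Q_{n,\tau}$ with a filtration $\cE^{(\bullet)}$ that has $T$-flat factors and is the HN filtration on each fibre (cf.\ \cite{nitsure}). The Hesselink stratum is $\SL(V)\times_{P(\lambda)}Y$, where $P(\lambda)$ stabilises the flag of $\lambda$ and $Y$ is open in the attracting scheme of $\lambda$. By the Rees construction, a $T$-point of it is a family of quotients with a flag of subbundles $V^{(\bullet)}\subset V\otimes\cO_T$ that is the Kempf flag, of the given index, on each fibre and generates a filtration with $T$-flat factors.

In both cases, flatness makes the filtration compatible with restriction to fibres. On each fibre, the proof above shows that $\cE^{(i)}$ is $n$-regular and that $V^{(i)}=H^0(\cE^{(i)}(n))$. By cohomology and base change, the assignments $\cE^{(i)}\mapsto\mathrm{pr}_{T*}(\cE^{(i)}(n))$ and $V^{(i)}\mapsto\cE_{V^{(i)}}$ are therefore inverse bijections on $T$-points, natural in $T$.
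\end{rmk}

\subsection{The strata in the stack}

The open substack of $n$-regular sheaves in $\Coh_P(X)$ is $[Q^{\nreg}/\GL_{P(n)}]$, where $Q^{\nreg}\subset\quot_n$ is the open set on which $\cE$ is $n$-regular and $V\ra H^0(\cE(n))$ is an isomorphism. Choose any $m_n\geq M(n)$ for each $n$ and, using $L_{n,m_n}$, put
\[ \cS^n_\tau:=[(S^n_\tau\cap Q^{\nreg})/\GL_{P(n)}]. \]
Only tuples of non-zero polynomials occur here: on $Q^{\nreg}$ we have $\cE^1\neq0$, and then all $\cE^i\neq0$ by (K2).

\begin{defn}[Hoskins \cite{hoskins}, Definition 5.26]
A tuple $\tau$ is surviving if $\cS^n_\tau\neq\emptyset$ for $n\gg0$. For such a tuple, take any $N$ with $\Coh^\tau_P(X)\subset\cS^n_\tau$ for all $n\geq N$. The infinite Hesselink stratum $\Hess_\tau$ is the limit of the descending chain $\cR^n_\tau:=\cS^N_\tau\cap\dots\cap\cS^n_\tau$.
\end{defn}

The following result shows that such an $N$ exists, and completes the proof of Theorem \ref{thm main}.

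\begin{cor}\label{cor stack}
We have $\cS^n_\tau=\Coh^\tau_P(X)$ for all $n\geq N_\tau$. The surviving tuples are exactly the HN types of sheaves with Hilbert polynomial $P$. For each of them, the chain $\cR^n_\tau$ is eventually constant, and $\Hess_\tau=\Coh^\tau_P(X)$ is locally closed. Hence
\[ \Coh_P(X)=\bigsqcup_\tau\Hess_\tau \]
is the stratification by HN types.
\end{cor}

\begin{proof}
Let $n\geq N_\tau$. By Theorem \ref{thm quot}, the stratum $\Coh^\tau_P(X)$ lies in the substack of $n$-regular sheaves, and its preimage in $Q^{\nreg}$ is the locally closed set $Q_{n,\tau}=S^n_\tau$. This proves the first statement, and the second follows from it. For $n\geq\max(N,N_\tau)$, we have
\[ \Coh^\tau_P(X)\subset\cR^n_\tau\subset\cS^n_\tau=\Coh^\tau_P(X), \]
which proves the rest.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ack} L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

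\bibitem{bhk} G.~B\'erczi, V.~Hoskins and F.~Kirwan, \emph{Stratifying quotient stacks and moduli stacks}, arXiv:1711.10215.

\bibitem{gsz} T.~G\'omez, I.~Sols and A.~Zamora, \emph{A GIT interpretation of the Harder--Narasimhan filtration}, Rev. Mat. Complut. \textbf{28} (2015), 169--190.

\bibitem{hesselink} W.~Hesselink, \emph{Uniform instability in reductive groups}, J. Reine Angew. Math. \textbf{303/304} (1978), 74--96.

\bibitem{hoskins} V.~Hoskins, \emph{Stratifications for moduli of sheaves and moduli of quiver representations}, arXiv:1407.4057. Numbering refers to the version of July 2014.

\bibitem{hk} V.~Hoskins and F.~Kirwan, \emph{Quotients of unstable subvarieties and moduli spaces of sheaves of fixed Harder--Narasimhan type}, Proc. London Math. Soc. \textbf{105} (2012), 852--890.

\bibitem{hl} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

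\bibitem{jackson} J.~Jackson, \emph{Moduli spaces of unstable objects: sheaves of Harder--Narasimhan length 2}, arXiv:2111.07428.

\bibitem{kempf} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{kirwan} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{kleiman} S.~Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA 6, Expos\'e XIII, Lecture Notes in Math. 225, Springer, 1971.

\bibitem{maruyama} M.~Maruyama, \emph{The theorem of Grauert--M\"ulich--Spindler}, Math. Ann. \textbf{255} (1981), 317--333.

\bibitem{mumford} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Princeton University Press, 1966, Lecture 14.

\bibitem{ness} L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

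\bibitem{nitsure} N.~Nitsure, \emph{Schematic Harder--Narasimhan stratification}, arXiv:0909.0891.

\bibitem{rudakov} A.~Rudakov, \emph{Stability for an abelian category}, J. Algebra \textbf{197} (1997), 231--245.

\bibitem{simpson} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\bibitem{zamora} A.~Zamora, \emph{GIT characterizations of Harder--Narasimhan filtrations}, arXiv:1407.4223.

\end{thebibliography}

\end{document}
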